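\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\UG}{\mathrm{UG}}
\newcommand{\piv}{\mathrm{piv}}
\newcommand{\ZP}{\mathbb{Z}_P}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{The Approximability of DAG Scheduling in the BSP Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the scheduling of a computational DAG on a constant number $P$ of processors in the Bulk Synchronous Parallel (BSP) model, where communicating a value has cost $g$. Running the whole DAG on one processor gives a $P$-approximation, while the best known lower bound has been a factor $1+\eps$ for some small $\eps>0$. We show that this trivial algorithm is optimal whenever $g\ge P/2$: it is NP-hard to distinguish DAGs with an almost perfect $P$-fold speedup from DAGs with almost no speedup. In particular, the approximation threshold on two processors is exactly $2$ for every $g\ge1$. For $1\le g<P/2$, we rule out a factor $\sqrt{gP}$.

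These bounds use the recently announced Unique Games Theorem. We also show that the same construction gives hardness for every factor below $\max\{4/3,\sqrt P-1/2\}$ from the older $2$-to-$1$ Games Theorem alone. Finally, when nodes may be duplicated, we obtain hardness from unique games for every factor below $\max\{3/2,\sqrt P\}$.
\end{abstract}

\section{Introduction}

Parallel hardware only pays off if the work can be divided among the processors without spending the gain on moving data. Finding such a division is a scheduling problem. Since exact solutions are usually out of reach, one of the first questions about any cost model is how closely its optimum can be approximated in polynomial time.

A computation is commonly described by a Directed Acyclic Graph (DAG) of operations and data dependencies. The Bulk Synchronous Parallel (BSP) model~\cite{Valiant} evaluates its execution on $P$ processors by charging for work, for the volume of communication (at a rate $g$), and for each synchronization (at a price $L$). Papp, Anegg and Yzelman~\cite{PAY} studied the complexity of this problem when $P$, $g$ and $L$ are constants of the machine. They observed that using a single processor approximates the optimum to a factor $P$. They also proved that the problem is APX-hard: for $P=2$, $g=8$ and $L=0$, some factor $1+\eps$ is NP-hard to achieve.

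However, these two bounds are far apart. The lower bound leaves room for an algorithm that always comes very close to the optimum, whereas the upper bound is attained without even looking at the edges of the DAG. A follow-up paper from 2026 still names this $(1+\eps)$ bound as the only hardness result its authors know for constant $P$~\cite{PBY}.

In this paper we close the gap for all machines with $g\ge P/2$, and show that it is the upper bound that gives the right answer. Our contributions are the following.
\begin{enumerate}[label=(\roman*),itemsep=3pt]
\item For all $P\ge2$, $g\ge P/2$ and $L\ge0$, we prove that BSP scheduling is NP-hard to approximate to any factor below $P$. This covers every $g\ge1$ on two processors, and so raises the factor $1+\eps$ of~\cite{PAY} to the optimal $2-\eps$.
\item For the remaining range $1\le g<P/2$, we prove hardness for any factor below $2\sqrt{gP}-g$. We do not determine the exact threshold in this range.
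\item The first two results reduce from unique games, whose NP-hardness was announced only recently~\cite{UGT}. Without this theorem, we still prove NP-hardness for any factor below $\max\{4/3,\sqrt P-1/2\}$, for all $P\ge2$, $g\ge1$ and $L\ge0$.
\item Finally, we extend the reduction from unique games to schedules that may compute a node several times, where it rules out any factor below $\max\{3/2,\sqrt P\}$.
\end{enumerate}
All four bounds come from one construction. They hold for unweighted DAGs, and in each of the four communication models of~\cite{PAY}.

\section{Related work}

When communication is free, scheduling unit jobs on a constant number of processors is well approximable. It is solvable exactly for $P=2$~\cite{CG}, and has a quasi-polynomial approximation scheme for every fixed $P$~\cite{LR,Garg}. This is the case $g=L=0$ of BSP, so on two processors, the step from $g=0$ to $g=1$ turns a polynomial problem into one with no nontrivial approximation.

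Strong lower bounds for scheduling have mostly required a growing number of machines. Examples are the factor $2-\eps$ of Svensson~\cite{Sv11}, which assumes a strengthening of the Unique Games Conjecture, and the results on non-uniform communication delays and unique-machine precedence scheduling~\cite{Davies,GRT}.

For BSP, the closest result is the APX-hardness theorem of~\cite{PAY}. From its proof we take the ideas of composing gadgets in series, and of using dense edge sets to make it expensive to separate nodes. Papp, B\"ohnlein and Yzelman~\cite{PBY} show under the exponential time hypothesis that the \emph{surplus} cost, i.e.\ the cost minus $n/P$, is very hard to approximate, with or without duplication. This does not give a constant gap for the cost itself, since the surplus can be negligible compared to $n/P$.

The same obstacle arises if one starts from the constant-factor hardness of uniform sparsest cut~\cite{USC} or minimum bisection~\cite{Bonnet}. We need instances where almost nothing is cut in one case, and almost everything in the other. Manurangsi~\cite{Man} obtains such a gap for hypergraph bisection, but under the Small Set Expansion Hypothesis. We avoid this hypothesis by using the DAG to impose many local balance conditions instead of a global one.

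On the technical side, our auxiliary problem is built from known tools. Its subcube test is that of Bansal and Khot~\cite{BK}, used over larger alphabets by Svensson~\cite{Sv13}, and its cyclic shifts are a form of folding~\cite{BGS}. We analyze it with the Margulis--Russo formula and Friedgut's theorem, following Dinur and Safra~\cite{DS} and Khot and Regev~\cite{KR}. What is new is the conversion into a DAG in which every processor that helps with the work must also obtain a copy of the data.

\section{Models and definitions}\label{sec:def}

The input is a DAG $G=(V,E)$ on $n$ nodes. We write $[k]=\{1,\dots,k\}$, and $\ZP$ for the integers modulo $P$. The integers $P\ge2$, $g\ge1$ and $L\ge0$ are always fixed constants.

\paragraph{The BSP model.}
We use the definitions of~\cite{PAY}. A schedule runs in supersteps, each having a computation phase followed by a communication phase. It gives every node $v$ a processor $\pi(v)$ and a superstep $\tau(v)$. It also contains a set $\Gamma$ of transfers $(v,p,p',s)$, which send the value of $v$ from $p=\pi(v)$ to $p'$ in a superstep $s\ge\tau(v)$. For every edge $(v,v')$, either $\pi(v)=\pi(v')$ and $\tau(v)\le\tau(v')$, or $\Gamma$ must bring $v$ to $\pi(v')$ in a superstep before $\tau(v')$.

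\paragraph{Cost function.}
Let $C_{work}^{(s)}$ be the largest number of nodes that a processor computes in superstep $s$. Let $C_{comm}^{(s)}$ be the smallest number such that in superstep $s$, every processor sends at most this many transfers and receives at most this many. The goal is to minimize
\[
C=\sum_s\Big(C_{work}^{(s)}+g\cdot C_{comm}^{(s)}+L\Big),
\]
and $\OPT$ denotes the minimum. Any schedule costs at least $n/P+L$, and using one processor costs $n+L$, so the latter is a $P$-approximation.

\paragraph{Model variants.}
With \emph{free data movement}, processors may forward values that they have received. With \emph{broadcast}, sending one value to several processors in a superstep counts only once for the sender; each receiver is still charged. These two options give four communication models. The schedules we construct are in the most restrictive one, and our lower bounds hold in all four. Separately, one can allow \emph{duplication}: a node may then be computed on several processors, each of which needs all its predecessors. We only allow this where stated.

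\paragraph{Unique games.}
A unique game with $R$ labels is a bipartite multigraph with sides $U$, $W$ and edge set $F$. The edges have positive rational weights summing to $1$, and each edge $f=(u,w)$ carries a permutation $\beta_f$ of $[R]$. A \emph{$d$-labelling} $\sigma$ gives a label $\sigma(u)$ to each $u\in U$, and a set $\sigma(w)$ of $d$ labels to each $w\in W$. It satisfies $f=(u,w)$ if $\beta_f(\sigma(u))\in\sigma(w)$. The problem $\UG_d(\delta,R)$ is to distinguish
\begin{itemize}[itemsep=1pt]
\item \emph{positive} games, where some $d$-labelling satisfies weight at least $1-\delta$, from
\item \emph{negative} games, where every $1$-labelling satisfies weight at most $\delta$.
\end{itemize}

\begin{theorem}[Unique Games Theorem {\cite[Theorem 1.1]{UGT}}]\label{th:ug}
For every $\delta\in(0,1/2)$ there is an $R$ such that $\UG_1(\delta,R)$ is NP-hard.
\end{theorem}

This statement is Khot's Unique Games Conjecture~\cite{Khot}. Its proof is so far a preprint, and we use it as a black box. A reader who prefers not to rely on it can take Theorem~\ref{th:main}, Corollary~\ref{cor:tight} and Theorem~\ref{th:dup} as consequences of the conjecture. Theorem~\ref{th:two} only needs the following earlier result.

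\begin{theorem}[$2$-to-$1$ Games Theorem \cite{KMS17,DKKMS,BKS,KMS23}]\label{th:221}
For every $\delta\in(0,1/2)$ there is an $R'$ for which the following problem is NP-hard. We are given a weighted bipartite graph as above, where each edge $(u,w)$ carries a map $[2R']\to[R']$ under which every element has exactly two preimages. An edge is satisfied if its map takes the label of $u$ to the label of $w$. The task is to distinguish whether the largest satisfiable weight is at least $1-\delta$ or at most $\delta$.
\end{theorem}

It follows in a standard way (cf.~\cite{BhK}) that $\UG_2(\delta,2R')$ is NP-hard. Identify $[2R']$ with $[R']\times[2]$, and let $\beta_f$ be any bijection whose first component is the map on $f$. Replacing each label $\ell$ on $W$ by the set $\{\ell\}\times[2]$ turns a labelling of the original game into an equally good $2$-labelling. Conversely, dropping the second components on $W$ turns a $1$-labelling into a labelling of the original game that is at least as good.

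\section{Inapproximability}\label{sec:main}

Our bound is expressed through the function
\[
\rho(P,g)=\min_{k\in[P]}\Big(\frac Pk+g\cdot(k-1)\Big).
\]
Intuitively, this is the cost, in units of $n/P$, of sharing each part of the work among $k$ processors, if every value must then be sent to $k-1$ others.

\begin{theorem}\label{th:main}
For all $P\ge2$, $g\ge1$, $L\ge0$ and $\eps>0$, it is NP-hard to distinguish DAGs with
\[
\OPT\le(1+\eps)\cdot\frac nP\qquad\text{from DAGs with}\qquad\OPT\ge\big(\rho(P,g)-\eps\big)\cdot\frac nP .
\]
Hence BSP scheduling is NP-hard to approximate to any factor below $\rho(P,g)$.
\end{theorem}

\begin{proof}[Proof sketch]
We first turn a unique game into a list of tests on a set of points, on which $\ZP$ acts by shifts. A test consists of a home point $a$ and a set $D\ni a$. For a positive game, the points have a $P$-colouring where the $P$ shifts of any point get distinct colours, and almost every $D$ is monochromatic. For a negative game, every set of points has the following property on almost all tests: if it contains a shift of $a$, then it also meets $D$.

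Each test then becomes a \emph{phase} of $P$ long paths, one for each shift of the test. The phases are connected in series, and the whole list is repeated for many rounds. The path for $(a,D)$ is read by all paths of the next round whose home lies in $D$.

In the positive case, we use the colour of the home as the processor. Every phase is then perfectly parallel, and hardly any data moves. In the negative case, we apply the above property to the set of homes that a given processor works on in a given round. If $k$ processors take part in a typical phase, then all $k$ of them need all data from the previous round's copy of this phase. This contributes $P/k$ to the work cost and $g\cdot(k-1)$ to the communication cost, however well the transfers are overlapped. The full proof is in Appendices~\ref{app:shift} and~\ref{app:dag}.
\end{proof}

Evaluating $\rho$ gives the bounds announced in the introduction.

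\begin{corollary}\label{cor:tight}
If $g\ge P/2$, then BSP scheduling is NP-hard to approximate to any factor below $P$, and this is optimal. If $g<P/2$, it is NP-hard to approximate to any factor below $2\sqrt{gP}-g$, and in particular to a factor $\sqrt{gP}$.
\end{corollary}

\begin{proof}
We have $P/k+g(k-1)=P+(k-1)(g-P/k)$. This equals $P$ for $k=1$, and is at least $P$ for $k\ge2$ if $g\ge P/2$. In general, $P/k+gk\ge2\sqrt{gP}$ gives $\rho(P,g)\ge2\sqrt{gP}-g$, which exceeds $\sqrt{gP}$ when $g<P$.
\end{proof}

If the input may assign communication weights to the nodes, then the threshold is $P$ for every $g\ge1$, since giving all nodes communication weight $P$ amounts to multiplying $g$ by $P$. For unweighted DAGs with $g<P/2$, our analysis cannot exclude that small groups of processors each share their own data, with all groups communicating at the same time. Whether a factor below $P$ is achievable in this range remains open.

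\section{Hardness from $2$-to-$1$ games}

It is natural to ask how much of Theorem~\ref{th:main} can be obtained without the Unique Games Theorem. It turns out that we still get an explicit gap for every $P$, and that this gap grows with $P$.

\begin{theorem}\label{th:two}
Theorem~\ref{th:221} alone implies that for all $P\ge2$, $g\ge1$ and $L\ge0$, BSP scheduling is NP-hard to approximate to any factor below
\[
\frac{\rho(P,1)}{2-1/P}\;\ge\;\max\Big\{\frac43,\ \sqrt P-\frac12\Big\}.
\]
\end{theorem}

\begin{proof}[Proof sketch]
The analysis of negative games is unchanged. For a positive game we now only have a $2$-labelling, so a typical set $D$ has up to two colours, and its path may have to be sent to one other processor. To keep this cheap, we let the next round read only a $1/g$ fraction of each path, which simulates $g=1$. The details are in Appendix~\ref{app:red}.
\end{proof}

\section{Scheduling with duplication}

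Duplication lets a processor recompute a value instead of receiving it, which can be much cheaper when $g$ is large. Nonetheless, either option takes at least one unit of this processor's time, and this is enough for a strong lower bound.

\begin{theorem}\label{th:dup}
For all $P\ge2$, $g\ge1$ and $L\ge0$, BSP scheduling with duplication is NP-hard to approximate to any factor below $(\rho(P,1)+1)/2\ge\max\{3/2,\sqrt P\}$.
\end{theorem}

\begin{proof}[Proof sketch]
We use the DAG of Theorem~\ref{th:main}. If $k$ processors take part in each phase, then the work cost is still at least $P/k$, in units of $n/P$. Moreover, a typical value is computed or received $k$ times, so the total cost is at least $k$. We take the average of these two bounds; see Appendices~\ref{app:lower} and~\ref{app:red}.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BK} N. Bansal and S. Khot. Optimal long code test with one free bit. \emph{FOCS}, 2009.
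\bibitem{BKS} B. Barak, P. Kothari and D. Steurer. Small-set expansion in shortcode graph and the 2-to-2 conjecture. \emph{ITCS}, 2019.
\bibitem{BGS} M. Bellare, O. Goldreich and M. Sudan. Free bits, PCPs, and nonapproximability: towards tight results. \emph{SIAM J. Comput.} 27(3), 1998.
\bibitem{BhK} A. Bhangale and S. Khot. UG-hardness to NP-hardness by losing half. \emph{CCC}, 2019.
\bibitem{Bonnet} \'E. Bonnet. Constant-factor hardness of treewidth and related parameters. arXiv:2612.04558, 2026.
\bibitem{CG} E. G. Coffman and R. L. Graham. Optimal scheduling for two-processor systems. \emph{Acta Informatica} 1, 1972.
\bibitem{Davies} S. Davies, J. Kulkarni, T. Rothvoss, S. Sandeep, J. Tarnawski and Y. Zhang. On the hardness of scheduling with non-uniform communication delays. \emph{SODA}, 2022.
\bibitem{DKKMS} I. Dinur, S. Khot, G. Kindler, D. Minzer and M. Safra. Towards a proof of the 2-to-1 games conjecture? \emph{STOC}, 2018.
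\bibitem{DS} I. Dinur and S. Safra. On the hardness of approximating minimum vertex cover. \emph{Ann. of Math.} 162(1), 2005.
\bibitem{Fri} E. Friedgut. Boolean functions with low average sensitivity depend on few coordinates. \emph{Combinatorica} 18(1), 1998.
\bibitem{Garg} S. Garg. Quasi-PTAS for scheduling with precedences using LP hierarchies. \emph{ICALP}, 2018.
\bibitem{GRT} V. Guruswami, X. Ren and S. Tang. Inapproximability of unique-machine precedence scheduling for unit-length jobs. arXiv:2607.26590, 2026.
\bibitem{Khot} S. Khot. On the power of unique 2-prover 1-round games. \emph{STOC}, 2002.
\bibitem{KMS17} S. Khot, D. Minzer and M. Safra. On independent sets, 2-to-2 games, and Grassmann graphs. \emph{STOC}, 2017.
\bibitem{KMS23} S. Khot, D. Minzer and M. Safra. Pseudorandom sets in Grassmann graph have near-perfect expansion. \emph{Ann. of Math.} 198(1), 2023.
\bibitem{KR} S. Khot and O. Regev. Vertex cover might be hard to approximate to within $2-\eps$. \emph{J. Comput. Syst. Sci.} 74(3), 2008.
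\bibitem{LR} E. Levey and T. Rothvoss. A $(1+\eps)$-approximation for makespan scheduling with precedence constraints using LP hierarchies. \emph{STOC}, 2016.
\bibitem{Man} P. Manurangsi. Inapproximability of maximum edge biclique, maximum balanced biclique and minimum $k$-cut from the small set expansion hypothesis. \emph{ICALP}, 2017.
\bibitem{OD} R. O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.
\bibitem{USC} OpenAI. Constant-factor hardness of uniform sparsest cut. Preprint, \texttt{github.com/openai/math}, 24 September 2026.
\bibitem{UGT} OpenAI. The Unique Games Theorem. Preprint, \texttt{github.com/openai/math}, 23 September 2026.
\bibitem{PAY} P. A. Papp, G. Anegg and A. N. Yzelman. DAG scheduling in the BSP model. arXiv:2303.05989, 2023.
\bibitem{PBY} P. A. Papp, T. B\"ohnlein and A. N. Yzelman. Replication in graph partitioning and scheduling problems. arXiv:2605.00209, 2026.
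\bibitem{Sv11} O. Svensson. Hardness of precedence constrained scheduling on identical machines. \emph{SIAM J. Comput.} 40(5), 2011.
\bibitem{Sv13} O. Svensson. Hardness of vertex deletion and project scheduling. \emph{Theory of Computing} 9, 2013.
\bibitem{Valiant} L. G. Valiant. A bridging model for parallel computation. \emph{Commun. ACM} 33(8), 1990.
\end{thebibliography}

\appendix

\section{Shift systems}\label{app:shift}

We begin with the auxiliary problem, which does not involve scheduling yet.

\begin{definition}
A \emph{shift system} consists of a finite set $X$ of points with an action of $\ZP$, written $x+c$, and a list of \emph{tests} $(a_j,D_j)$, $j\in[m]$, with $a_j\in D_j\subseteq X$.
\begin{itemize}[itemsep=2pt]
\item A colouring $\chi:X\to\ZP$ is \emph{cyclic} if $\chi(x+c)=\chi(x)+c$ for all $x$ and $c$. Its \emph{spread} is $\frac1m\sum_j|\chi(D_j)|$.
\item A set $A\subseteq X$ \emph{evades} the test $(a,D)$ if $a+c\in A$ for some $c\in\ZP$, but $A\cap D=\emptyset$. The system is \emph{$\eta$-robust} if no set evades more than $\eta m$ of the tests.
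\end{itemize}
\end{definition}

Let $\kappa_1=1$ and $\kappa_2=2-1/P$. Then $\kappa_d$ is the expected number of distinct values among $d$ independent uniform elements of $\ZP$.

\begin{lemma}\label{lem:shift}
Let $d\in\{1,2\}$, and let $\eta\in(0,1)$ be rational. There is a $\delta\in(0,1/2)$ such that for every fixed $R$, an instance of $\UG_d(\delta,R)$ can be turned in polynomial time into a shift system with the following properties.
\begin{enumerate}[label=(\roman*),itemsep=1pt]
\item If the game is positive, the system has a cyclic colouring of spread at most $\kappa_d+\eta$.
\item If the game is negative, the system is $\eta$-robust.
\end{enumerate}
\end{lemma}

We first describe a probability distribution on tests, and turn it into a list in Appendix~\ref{app:list}.

\subsection{Construction}

\paragraph{Subcubes.}
Let $\Omega=\ZP\cup\{*\}$. A word $z\in\Omega^R$ describes the subcube
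\[
Q(z)=\{x\in\ZP^R \;:\; x_\ell=z_\ell\text{ whenever }z_\ell\ne*\}.
\]
Let $\mu_\theta$ be the distribution on $\Omega^R$ where each coordinate is independently $*$ with probability $\theta$, and otherwise uniform in $\ZP$. If $z\sim\mu_\theta$, then a uniform point of $Q(z)$ is uniform in $\ZP^R$. For a permutation $\beta$ of $[R]$, define the word $z\circ\beta$ by $(z\circ\beta)_\ell=z_{\beta(\ell)}$. This operation preserves $\mu_\theta$.

\paragraph{Choice of parameters.}
Set $\gamma=\eta/(8P)$ and $\alpha=\eta/(16P)$. Choose positive integers $t_0$ and then $t$ with
\[
(1-\alpha)^{t_0}\le\frac\eta{16}\qquad\text{and}\qquad\frac{t_0}{t+1}\le\frac\eta{16}.
\]
Let $\zeta=\eta/(32(P+t+1))$. Let $M\ge1$ be the constant of Lemma~\ref{lem:junta} below, which depends only on $P$, $\gamma$ and $\zeta$. Finally, set
\[
\delta=\frac{\eta}{16\,P\,(t+1)^2M^2}.
\]
None of these values depends on $R$.

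\paragraph{Points and tests.}
The point set is $X=U\times\ZP^R$, and the shift by $c$ adds $c$ to all $R$ coordinates. A random test is drawn as follows.
\begin{enumerate}[itemsep=2pt]
\item Choose $w\in W$ with probability equal to the total weight of its edges. Choose edges $f_0,\dots,f_t$ at $w$ independently, with probabilities proportional to their weights. Write $f_i=(u_i,w)$ and $\beta_i=\beta_{f_i}$.
\item Independently, choose $z\sim\mu_\gamma$. Then choose $x$ uniformly from $Q(z\circ\beta_0)$.
\item Output $a=(u_0,x)$ and $D=\bigcup_{i=0}^t\,\{u_i\}\times Q(z\circ\beta_i)$.
\end{enumerate}
Clearly $a\in D$. Each $f_i$ is distributed according to the edge weights, so all $u_i$ have the same distribution, which we call $\nu$. Conditioned on the edges, $x$ is uniform in $\ZP^R$.

\subsection{Positive games}

\begin{lemma}\label{lem:pos}
If the game is positive, there is a cyclic colouring $\chi$ with $\Ex|\chi(D)|\le\kappa_d+\eta/2$.
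\end{lemma}

\begin{proof}
Let $\sigma$ be a $d$-labelling that satisfies weight at least $1-\delta$. The colouring $\chi(u,x)=x_{\sigma(u)}$ is cyclic.

Suppose that $f_0,\dots,f_t$ are all satisfied, and that $z_\ell\ne*$ for all $\ell\in\sigma(w)$. Then a point of $\{u_i\}\times Q(z\circ\beta_i)$ has colour $z_{\beta_i(\sigma(u_i))}$, so $\chi(D)\subseteq\{z_\ell:\ell\in\sigma(w)\}$. Conditioned on the edges and on these $d$ coordinates not being $*$, the latter set has expected size $\kappa_d$.

Our supposition fails with probability at most $(t+1)\delta+d\gamma$, and we always have $|\chi(D)|\le P$. Hence
\[
\Ex|\chi(D)|\le\kappa_d+P(t+1)\delta+Pd\gamma\le\kappa_d+\frac\eta{16}+\frac\eta4.\qedhere
\]
\end{proof}

\subsection{Approximation by juntas}

Consider a function $H:\Omega^R\to\{0,1\}$. We write $z^{\ell\to y}$ for the word $z$ with coordinate $\ell$ set to $y$. Coordinate $\ell$ is \emph{pivotal} at $z$ if $H(z^{\ell\to y})$ is not the same for all $y\in\Omega$. Let $\piv(H)$ be the expected number of pivotal coordinates, under the product distribution at hand. We need Friedgut's theorem~\cite{Fri} in its version for general product spaces~\cite[Section~10.3]{OD}.

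\begin{theorem}[Friedgut]\label{th:fri}
For all $\lambda,K,\zeta>0$ there is an $M$ with the following property. Let $\Omega$ be a finite probability space in which every outcome has probability at least $\lambda$, let $R$ be arbitrary, and give $\Omega^R$ the product distribution. If $H:\Omega^R\to\{0,1\}$ has $\piv(H)\le K$, then there is an $H':\Omega^R\to\{0,1\}$ that depends on at most $M$ coordinates and has $\Pr[H\ne H']\le\zeta$.
\end{theorem}

The theorem is usually stated for the total influence of the function $2H-1$. This is at most $\piv(H)$, because the variance over a single coordinate is at most $1$, and is $0$ where that coordinate is not pivotal.

Now fix any $A\subseteq X$, and let $A_u=\{x:(u,x)\in A\}$. Define $H_u:\Omega^R\to\{0,1\}$ by letting $H_u(z)=1$ exactly if $Q(z)$ meets $A_u$.

\begin{lemma}\label{lem:junta}
There is an $M=M(P,\gamma,\zeta)$ such that for every game and every $A$, the following holds for some $\theta\in[\gamma/2,\gamma]$. There are functions $H'_u:\Omega^R\to\{0,1\}$, each depending only on a set $J_u\subseteq[R]$ of size at most $M$, with
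\[
\Pr_{u\sim\nu,\ y\sim\mu_\theta}\big[H_u(y)\ne H'_u(y)\big]\le2\zeta .
\]
\end{lemma}

\begin{proof}
Consider the polynomial $\Phi(\theta)=\Ex_{u\sim\nu}\,\Ex_{y\sim\mu_\theta}H_u(y)$. Differentiating the product measure one coordinate at a time gives the Margulis--Russo formula
\[
\Phi'(\theta)=\Ex_{u\sim\nu}\sum_{\ell\in[R]}\Ex_{y\sim\mu_\theta}\Big[H_u(y^{\ell\to*})-\frac1P\sum_{c\in\ZP}H_u(y^{\ell\to c})\Big].
\]
The subcube $Q(y^{\ell\to*})$ is the union of the subcubes $Q(y^{\ell\to c})$, so $H_u(y^{\ell\to*})=\max_cH_u(y^{\ell\to c})$. Hence the bracket is at least $1/P$ if $\ell$ is pivotal at $y$, and $0$ otherwise. This shows $\Ex_u\,\piv(H_u)\le P\cdot\Phi'(\theta)$ under $\mu_\theta$.

On $[0,1]$, the values of $\Phi$ lie in $[0,1]$. By the mean value theorem, some $\theta\in[\gamma/2,\gamma]$ has $\Phi'(\theta)\le2/\gamma$. For this $\theta$, Markov's inequality shows that $\piv(H_u)\le K:=2P/(\gamma\zeta)$ holds outside a set of vertices $u$ of $\nu$-measure at most $\zeta$.

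Every element of $\Omega$ has probability at least $\lambda:=\min\{\gamma/2,1/(2P)\}$. For the vertices with $\piv(H_u)\le K$, take $H'_u$ and $M$ from Theorem~\ref{th:fri}. For the others, take $H'_u=0$ and $J_u=\emptyset$. Each of the two cases contributes at most $\zeta$ to the error.
\end{proof}

\subsection{Negative games}

We keep $A$, $\theta$, $H'_u$ and $J_u$ as above. We first show that in a negative game, the sets $J_u$ rarely point to a common label.

\begin{lemma}\label{lem:collide}
If the game is negative and $i\ne i'$, then $\Pr[\beta_i(J_{u_i})\cap\beta_{i'}(J_{u_{i'}})\ne\emptyset]\le M^2\delta$.
\end{lemma}

\begin{proof}
We define a random $1$-labelling, making all choices independently. Each $u\in U$ gets a uniform label from $J_u$. Each $w\in W$ picks an incident edge $f'=(u',w)$ with probability proportional to its weight, and gets a uniform label from $\beta_{f'}(J_{u'})$. If one of these sets is empty, we use an arbitrary label.

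Consider an edge $f=(u,w)$. Given any choice of $f'$ for which $\beta_f(J_u)$ meets $\beta_{f'}(J_{u'})$, the edge $f$ is satisfied with probability at least $1/M^2$. If $f$ is drawn by weight, then $(f,f')$ is distributed as $(f_i,f_{i'})$. Thus the expected satisfied weight is at least $1/M^2$ times the probability in the lemma. As the game is negative, it is also at most $\delta$.
\end{proof}

\begin{lemma}\label{lem:neg}
If the game is negative, then $A$ evades a random test with probability at most $\eta/2$.
\end{lemma}

\begin{proof}
Call $u\in U$ \emph{active} if $\Ex_{y\sim\mu_\theta}H'_u(y)\ge\alpha$.

Along with the test, we draw a word $y$ from $z$. Independently of all other choices, each $*$ in $z$ is kept with probability $\theta/\gamma$, and is otherwise replaced by a uniform element of $\ZP$. Then $y\sim\mu_\theta$, the word $y$ is independent of the edges, and $Q(y\circ\beta_i)\subseteq Q(z\circ\beta_i)$ for all $i$. We bound the probabilities of five events.

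\begin{enumerate}[label=(\arabic*),itemsep=4pt]
\item \emph{The vertex $u_0$ is not active, and $A$ contains a shift of $a$.} Given $u_0$, each of the $P$ shifts of $x$ is uniform. So $A$ contains a shift of $a$ with probability at most $P$ times the density of $A_{u_0}$ in $\ZP^R$. A uniform point of a $\mu_\theta$-random subcube is uniform, so this density is at most
\[
\Ex_{\mu_\theta}H_{u_0}\le\Ex_{\mu_\theta}H'_{u_0}+\Pr_{\mu_\theta}[H_{u_0}\ne H'_{u_0}].
\]
Averaging over $u_0$ with Lemma~\ref{lem:junta}, the event has probability at most $P(\alpha+2\zeta)$.

\item \emph{The vertex $u_0$ is active, but at most $t_0$ indices $i$ have an active $u_i$.} Let $Y$ be the number of such indices. The sequence $u_0,\dots,u_t$ is exchangeable, so the probability equals $\Ex[Y\cdot\mathbf 1_{Y\le t_0}]/(t+1)\le t_0/(t+1)$.

\item \emph{The sets $\beta_i(J_{u_i})$, $0\le i\le t$, are not pairwise disjoint.} By Lemma~\ref{lem:collide}, the probability is at most $(t+1)^2M^2\delta$.

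\item \emph{We have $H_{u_i}(y\circ\beta_i)\ne H'_{u_i}(y\circ\beta_i)$ for some $i$.} By Lemma~\ref{lem:junta}, the probability is at most $2(t+1)\zeta$.

\item \emph{The vertex $u_0$ is active, neither (2) nor (3) occurs, and $H'_{u_i}(y\circ\beta_i)=0$ for all $i$.} Condition on edges that meet the first two requirements. The value $H'_{u_i}(y\circ\beta_i)$ depends only on the coordinates of $y$ in $\beta_i(J_{u_i})$. These sets are disjoint, so the $t+1$ values are independent. More than $t_0$ of them equal $1$ with probability at least $\alpha$ each. Hence the probability is at most $(1-\alpha)^{t_0}$.
\end{enumerate}

Suppose that $A$ evades the test. If $u_0$ is not active, then (1) occurs. If $u_0$ is active, note that $A\cap D=\emptyset$ implies $H_{u_i}(z\circ\beta_i)=0$, and thus $H_{u_i}(y\circ\beta_i)=0$, for all $i$. So one of (2)--(5) occurs. Altogether, the probability is at most
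\[
P\alpha+2\zeta(P+t+1)+\frac{t_0}{t+1}+(t+1)^2M^2\delta+(1-\alpha)^{t_0}\le5\cdot\frac\eta{16}<\frac\eta2.\qedhere
\]
\end{proof}

\subsection{From the distribution to a list}\label{app:list}

\begin{proof}[Proof of Lemma~\ref{lem:shift}]
The experiment has $N\le|F|^{t+1}(P+1)^RP^R$ outcomes. Since $t$, $P$ and $R$ are constants, we can enumerate them and compute their rational probabilities in polynomial time.

Let $m=\lceil2PN/\eta\rceil$. For each outcome $\omega$, we list its test $\lfloor m\cdot\Pr[\omega]\rfloor$ times. At most $N$ of the $m$ places remain, and we fill them with the test of an arbitrary outcome. For any function on tests with values in $[0,P]$, the average over the list exceeds the expectation by at most $PN/m\le\eta/2$. Claims (i) and (ii) now follow from Lemmas~\ref{lem:pos} and~\ref{lem:neg}, respectively.
\end{proof}

\section{From shift systems to DAGs}\label{app:dag}

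Throughout this appendix, we identify the processors with $\ZP$.

\subsection{Construction}

We are given a shift system with tests $(a_j,D_j)$, $j\in[m]$. The construction has three constant integer parameters: $T\ge2$, $b\ge1$ and $g_0\in[g]$. Let $B=g\cdot b$.

\paragraph{Blocks and phases.}
For every $r\in[T]$, $j\in[m]$ and $c\in\ZP$, we create a \emph{block} $(r,j,c)$, which is a directed path on $B$ nodes. Its \emph{home} is the point $a_j+c$, and its first $g_0\cdot b$ nodes are its \emph{outputs}. The $P$ blocks with the same $r$ and $j$ form the \emph{phase} $(r,j)$, and the $m$ phases with the same $r$ form \emph{round} $r$. We order the phases lexicographically.

\paragraph{Edges between blocks.}
There are two further kinds of edges.
\begin{itemize}[itemsep=2pt]
\item \emph{Serial edges} go from the last node of every block in a phase to the first node of every block in the next phase.
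\item \emph{Data edges} go from every output of block $(r-1,j,c)$ to every node of each block in round $r$ whose home lies in $D_j+c$. We add these for all $r\ge2$, $j$ and $c$.
\end{itemize}
All these edges lead to later phases, so the graph is acyclic. It can be built in polynomial time, and its number of nodes $n$ satisfies
\[
\frac nP=T\cdot m\cdot B .
\]

\subsection{Scheduling the construction}

\begin{lemma}\label{lem:upper}
If the system has a cyclic colouring of spread at most $\kappa$, then there is a schedule without duplication of cost at most
\[
\frac nP\cdot\Big(1+g_0(\kappa-1)+\frac{gP+L}B\Big).
\]
\end{lemma}

\begin{proof}
Let $\chi$ be the colouring. We use one superstep for each phase, and compute every block on the colour of its home. Block $(r,j,c)$ is then on processor $\chi(a_j)+c$, so each processor computes exactly one block per superstep.

Let $\Delta_j=\{\chi(x)-\chi(a_j):x\in D_j\}\setminus\{0\}$. As $a_j\in D_j$, we have $|\Delta_j|=|\chi(D_j)|-1$. In the superstep of phase $(r,j)$, every processor $p$ sends the last node of its block to all other processors, and sends the outputs of its block to the processors in $p+\Delta_j$.

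The former transfers serve all serial edges. The data edges leaving block $(r,j,c)$ end in later supersteps, on processors in $\chi(D_j+c)=\chi(D_j)+c$. With $p=\chi(a_j)+c$, this set is $\{p\}\cup(p+\Delta_j)$, so the schedule is valid.

Processor $p$ receives outputs from the processors in $p-\Delta_j$. Thus every processor sends at most $g_0b|\Delta_j|+P-1$ transfers, and receives at most this many. Using $gb=B$, the superstep costs at most
\[
B+g_0B\cdot\big(|\chi(D_j)|-1\big)+gP+L .
\]
Summing over the $Tm$ phases gives the claim.
\end{proof}

\subsection{Lower bounds on the cost}\label{app:lower}

Fix a valid schedule of cost $C$ in any of the four communication models, possibly with duplication. Let $k_{r,j}\in[P]$ be the number of processors that compute at least one node of phase $(r,j)$. We first bound the work cost in terms of these numbers.

\begin{lemma}\label{lem:work}
We have $\sum_sC_{work}^{(s)}\ge B\cdot\sum_{r,j}P/k_{r,j}$.
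\end{lemma}

\begin{proof}
Place the computation phases one after another on a time axis, giving $C_{work}^{(s)}$ unit slots to superstep $s$. Each processor puts the nodes that it computes in superstep $s$ into distinct slots of $s$, in topological order. Let the \emph{time} of a node be the first slot in which it is computed.

Times strictly increase along each edge $(v,v')$. Indeed, consider the earliest copy of $v'$. Either its processor computes $v$ in the same superstep, and hence in an earlier slot, or $v$ was computed somewhere in an earlier superstep.

Due to the serial edges, every node of a phase has a path to every node of every later phase. So nodes of different phases never have the same time. Phase $(r,j)$ has $PB$ nodes, and at most $k_{r,j}$ of them can share a time. It therefore occupies at least $PB/k_{r,j}$ slots.
\end{proof}

Next, we show that the same numbers control how widely the data has to be spread. For $r\ge2$, let $N(r,j,c)$ be the set of processors that compute a node of some block in round $r$ whose home lies in $D_j+c$. Due to the data edges, each processor in $N(r,j,c)$ must compute or receive every output of block $(r-1,j,c)$.

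\begin{lemma}\label{lem:need}
If the system is $\eta$-robust, then for all $r\ge2$ and $c\in\ZP$,
\[
\sum_{j\in[m]}|N(r,j,c)|\ \ge\ \sum_{j\in[m]}k_{r,j}-P\eta m .
\]
\end{lemma}

\begin{proof}
For a processor $p$, let $A_p$ be the set of homes of those blocks in round $r$ in which $p$ computes a node. Suppose that $p$ computes a node of phase $(r,j)$, but $p\notin N(r,j,c)$. Then $A_p$ contains a shift of $a_j$, and is disjoint from $D_j+c$. This means that $A_p-c$ evades the test $(a_j,D_j)$.

The set $A_p-c$ does not depend on $j$. By robustness, the above can happen for at most $\eta m$ indices $j$. Summing over the $P$ processors proves the lemma.
\end{proof}

It remains to combine the two estimates.

\begin{lemma}\label{lem:lower}
Assume that the system is $\eta$-robust.
\begin{enumerate}[label=(\roman*),itemsep=3pt]
\item Without duplication, $C\ge\frac nP\cdot\big(\rho(P,g_0)-\frac PT-gP\eta\big)$.
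\item With duplication, if $g_0=g$, then $C\ge\frac nP\cdot\big(\frac{\rho(P,1)+1}2-\frac PT-gP\eta\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In all four communication models, each transfer is charged to its receiver. Some processor receives at least a $1/P$ fraction of the transfers in each superstep, so $\sum_sC_{comm}^{(s)}\ge|\Gamma|/P$.

(i) Each output of block $(r-1,j,c)$ is computed on a single processor, so it is transferred at least $|N(r,j,c)|-1$ times. By Lemma~\ref{lem:need} and $gb=B$,
\begin{align*}
g\sum_sC_{comm}^{(s)}&\ge\frac{g\cdot g_0b}P\sum_{r\ge2}\ \sum_{c\in\ZP}\ \sum_{j\in[m]}\big(|N(r,j,c)|-1\big)\\
&\ge g_0B\sum_{r\ge2}\Big(\sum_{j\in[m]}(k_{r,j}-1)-P\eta m\Big).
\end{align*}
We add the bound of Lemma~\ref{lem:work}, leaving out its terms for $r=1$. This gives
\[
C\ge B\sum_{r\ge2}\ \sum_{j\in[m]}\Big(\frac P{k_{r,j}}+g_0(k_{r,j}-1)-g_0P\eta\Big)\ge(T-1)\,mB\,\big(\rho(P,g_0)-g_0P\eta\big).
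\]
The claim follows from $(T-1)mB=(1-1/T)\cdot n/P$, together with $\rho(P,g_0)\le P$ and $g_0\le g$.

(ii) Let $Z$ be the total number of node copies that are computed. The work cost is at least $Z/P$, and $g\ge1$, so $C\ge(Z+|\Gamma|)/P$. Since $g_0=g$, all $B$ nodes of block $(r-1,j,c)$ are outputs, and each of them contributes at least $|N(r,j,c)|$ to $Z+|\Gamma|$. Lemma~\ref{lem:need} then gives
\[
C\ge B\sum_{r\ge2}\ \sum_{j\in[m]}\big(k_{r,j}-P\eta\big).
\]
We average this with the bound of Lemma~\ref{lem:work}. As $P/k+k\ge\rho(P,1)+1$ for all $k\in[P]$, we get
\[
C\ge(T-1)\,mB\,\Big(\frac{\rho(P,1)+1}2-\frac{P\eta}2\Big).
\]
The claim follows as before, since $(\rho(P,1)+1)/2\le P$.
\end{proof}

\subsection{Reduction}\label{app:red}

Let $\eps\in(0,1)$; we may assume that it is rational. We choose
\[
\eta=\frac\eps{2gP},\qquad T=\Big\lceil\frac{2P}\eps\Big\rceil,\qquad b=\Big\lceil\frac{2(gP+L)}\eps\Big\rceil .
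\]
Given $d\in\{1,2\}$, take $\delta$ from Lemma~\ref{lem:shift}. Then take an $R$ for which $\UG_d(\delta,R)$ is NP-hard, using Theorem~\ref{th:ug} if $d=1$ and Theorem~\ref{th:221} if $d=2$. We convert the game into a shift system, and the system into a DAG, both in polynomial time.

Our choices ensure that $g_0\eta+(gP+L)/B\le\eps$ and $P/T+gP\eta\le\eps$. Hence Lemmas~\ref{lem:shift}, \ref{lem:upper} and~\ref{lem:lower}(i) give
\begin{align}
\OPT&\le\big(1+g_0(\kappa_d-1)+\eps\big)\cdot n/P&&\text{if the game is positive,}\label{eq:yes}\\
\OPT&\ge\big(\rho(P,g_0)-\eps\big)\cdot n/P&&\text{if the game is negative.}\label{eq:no}
\end{align}
An algorithm whose approximation factor is below the ratio of these two bounds would distinguish the two cases. Since $\eps$ is arbitrary, it only remains to choose $d$ and $g_0$.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $d=1$ and $g_0=g$. As $\kappa_1=1$, the bounds \eqref{eq:yes} and \eqref{eq:no} are those stated in the theorem, and their ratio tends to $\rho(P,g)$ as $\eps\to0$.
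\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:two}]
Take $d=2$ and $g_0=1$, so that Theorem~\ref{th:ug} is not used. The ratio of \eqref{eq:no} to \eqref{eq:yes} tends to $\rho(P,1)/(2-1/P)$. Since $\rho(P,1)\ge2\sqrt P-1$, this is at least $\sqrt P-1/2$, and in particular at least $3/2$ for $P\ge4$. For $P=2$ it equals $4/3$, and for $P=3$ it equals $3/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dup}]
Take $d=1$ and $g_0=g$. Allowing duplication cannot increase the optimum, so \eqref{eq:yes} still holds. By Lemma~\ref{lem:lower}(ii), the bound \eqref{eq:no} holds with $(\rho(P,1)+1)/2$ in place of $\rho(P,g_0)$. This value is $\min_{k\in[P]}(P/k+k)/2\ge\sqrt P$. It equals $3/2$ for $P=2$, and we have $\sqrt P>3/2$ for $P\ge3$.
\end{proof}

\end{document}
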